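# Classical solutions and exact optimal strategies for the dividend–investment problem in the Sparre Andersen model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bai, Ma and Xing characterized the value function of the dividend–investment problem with renewal claims as a constrained viscosity solution. Bai and Ma later constructed ε-optimal strategies. We prove that, with a positive risk premium and a mild bound on the claim density, the value function is a classical solution and an exactly optimal feedback strategy exists on the original filtration. With zero risk premium, both conclusions can fail, even for Poisson arrivals.

## 1. Introduction

### The problem

Fix $p,r,\sigma,c,T>0$, $M\ge p$ and $\mu\ge r$, and put $\kappa=\mu-r$. Claims arrive according to a renewal process with hazard rate $\lambda$ and have i.i.d. sizes with law $G$. Let $Q$ be the cumulative claims, $W$ the time since the last claim, and $B$ an independent Brownian motion.

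A *strategy* $\pi=(\gamma,a)$ is a $[0,1]\times[0,M]$-valued process, predictable for the augmented filtration of $B$ and the claims. The surplus satisfies
$$dX_t=[p+(r+\kappa\gamma_t)X_t-a_t]\,dt+\sigma\gamma_tX_t\,dB_t-dQ_t,\qquad X_s=x,\quad W_s=w.\tag{1}$$
With $\tau=T\wedge\inf\{t\ge s:X_t<0\}$, set
$$J(\pi)=E\int_s^\tau e^{-c(t-s)}a_t\,dt,\qquad V(s,x,w)=\sup_\pi J(\pi).$$

Let $D=\{0\le w\le s\le T,\ x\ge0\}$ and $D^\circ=D\cap\{s<T,\ x>0\}$. Write $\mathcal D$ for the derivative in the direction $\partial_s+\partial_w$, one-sided at $w=0$. The HJB equation is
$$\begin{aligned}\mathcal DV&+\max_{\gamma\in[0,1],\,a\in[0,M]}\Big\{\tfrac12\sigma^2\gamma^2x^2V_{xx}+[p+(r+\kappa\gamma)x-a]V_x+a\Big\}\\&-(c+\lambda(w))V+\lambda(w)\int_0^xV(s,x-y,0)\,G(dy)=0.\end{aligned}\tag{2}$$
It is degenerate in $x$ because $\gamma=0$ is allowed.

### Previous results

Bai, Ma and Xing [1] proved that $V$ is continuous and is the unique constrained viscosity solution of (2). Their model has $\mu>r$; the arXiv version reduces to $\mu=r$ for simplicity.

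Bai and Ma [2] wrote down the candidate optimal feedback and identified two obstacles: the existence of $V_x$ and $V_{xx}$, and the solvability of the closed-loop equation. They bypassed both with an auxiliary nondegenerate equation and obtained ε-optimal strategies. To my knowledge these are the best results for this problem.

More is known in neighbouring models. For renewal claims without investment, see Liu–Liu–Liu [3] on band strategies, Tian–Bai–Guo [4] on singular dividends, and Miao [5] on barrier optimality. Azcue and Muler [6] treat investment with Poisson claims and an infinite horizon. Bai and Miao [7] obtain classical solutions for a different degenerate exit-time problem.

### New results

We assume throughout:

**(A)** $\lambda$ is continuous and positive on $[0,T]$, and $G$ has a density with $G'(x)\le C(1+1/x)$.

This covers every bounded density and all gamma and Weibull claim laws. The density need not be continuous.

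**Theorem 1.** *Let $\mu>r$.*

*(a) $V$ is nonnegative, bounded and continuous on $D$, and vanishes at $s=T$. On $D^\circ$, the derivatives $\mathcal DV,V_x,V_{xx}$ exist and are continuous, $V_x>0$, and (2) holds pointwise. Locally uniformly, $V_{xx}$ is Hölder continuous in $x$ with every exponent below $1$. For $w\le s<T$,*
$$\lim_{x\downarrow0}(M-p)\big(1-V_x(s,x,w)\big)^+=0.\tag{3}$$
*$V$ is the only function with these properties.*

*(b) Define $(\gamma^*,a^*)=(0,p)$ at $x=0$ and, for $x>0$,*
$$\gamma^*=\frac{\kappa V_x}{\max\{\kappa V_x,\,-\sigma^2xV_{xx}\}}\in(0,1],\qquad a^*=M\mathbf 1_{\{V_x<1\}}.\tag{4}$$
*From every initial state, equation (1) with this feedback has a greatest strong solution up to ruin. The corresponding strategy is optimal.*

*(c) Before ruin, every optimal strategy satisfies $\gamma=\gamma^*$ on $\{X>0\}$ and $a=a^*$ on $\{X>0,\ V_x\ne1\}$, $dt\otimes dP$-a.e.*

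**Theorem 2.** *Let $\mu=r=c=1$, $\sigma^2=2$, $p=M=2$, $\lambda\equiv1$, and*
$$G'(x)=\tfrac29\big[(3-x)\mathbf 1_{(0,1)}(x)+(x-1)\mathbf 1_{(1,3)}(x)\big].$$
*For all small $T$, $V$ has no continuous derivative $V_{xx}$ on $D^\circ$, and no optimal strategy exists from $(s,x,w)=(0,1,0)$.*

Thus $\mu>r$ cannot be weakened to $\mu\ge r$. At $\mu=r$, ε-optimality is in general the best one can have.

Assumption (A) asks more of $G$ than the continuity assumed in [1]. We do not claim that $V_s$ and $V_w$ exist separately; only $\mathcal DV$ enters (2) and Itô's formula.

### Method and standard tools

We prove that $V$ is locally semiconcave in $x$, with slope locally bounded away from zero. A local Legendre transform then makes the equation uniformly parabolic, and the strong maximum principle shows that the transform is invertible. Duality is a known route to regularity for *concave* value functions [8, 9]; here no concavity is available. The idea of differentiating a one-dimensional equation to reach divergence form goes back to Kruzhkov.

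We use the following standard facts.

**(T1)** Consider a uniformly nondegenerate finite-horizon control problem on $\mathbb R$ with compact control set and zero terminal reward. If its data are smooth and bounded with bounded derivatives, its value is a $C_b^{1,2}$ solution of the Bellman equation [10, Ch. IV].

**(T2)** Let $\mathcal Pf=f_t+(Af_x+b_1f)_x+b_2f$ have bounded measurable coefficients, with $\inf A>0$. The following hold for weak solutions [11, Ch. VI].

- If $f\ge0$ and $\mathcal Pf\ge0$, then $f$ is locally bounded in terms of its $L^1$ norm.
- If $\mathcal Pf=e_x$ with $f,e$ bounded, there are interior Hölder estimates for $f$ and $L^2$ estimates for $f_x$.
- If $f\ge0$ is continuous, $\mathcal Pf\le0$, and $f$ vanishes at an interior point $(\bar t,\bar x)$, then $f(\bar t,\cdot)=0$ near $\bar x$.

**(T3)** Uniformly parabolic nondivergence equations with uniformly continuous leading coefficient and bounded coefficients have $W^{1,2}_n$ solvability and interior estimates for $1<n<\infty$. For $n>3$, the gradient of a $W_n^{1,2}$ function is $(1-3/n)$-Hölder in $x$ [11, Ch. VII]. Functions in $W^{1,2}_\infty$ have a second-order parabolic Taylor expansion almost everywhere [12].

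**(T4)** A scalar SDE with bounded Borel drift has a pathwise unique strong solution if its diffusion coefficient is bounded, uniformly positive and uniformly $\frac12$-Hölder in $x$ [13]. Whenever existence and pathwise uniqueness hold from all starting points, the solution is a jointly measurable function of the starting point and the Brownian path [14, Thm. 21.14].

**(T5)** For $b_1,b_2>0$, the sticky equation $d\xi=b_1\mathbf 1_{\{\xi=0\}}dt+b_2\mathbf 1_{\{\xi>0\}}dB$, with $\xi\ge0$ and $\xi_0=0$, has no solution adapted to $B$ [15, 16].

## 2. The problem between claims

In this section $\kappa\ge0$. We work on $I=[-1,T]$, so that $0$ is an interior time.

Let $\rho>0$ be continuous and nonincreasing on $I$. Let $g\ge0$ be bounded and continuous on $I\times[0,\infty)$ and locally Lipschitz in $x>0$, with
$$0\le xg_x\le L(t)(1+x)$$
for a bounded function $L$. Define
$$v(t,x)=\sup E\int_t^T[\rho(s)a_s+g(s,X_s)]\,ds.\tag{5}$$
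Here $X$ solves (1) with $Q=0$ and $X_t=x$. The supremum is over *admissible* controls, meaning those that are predictable for $B$ and keep $X\ge0$. The choice $a\equiv p$ is always admissible. We have
$$X_s=Z_s\Big[x+\int_t^sZ_{s'}^{-1}(p-a_{s'})\,ds'\Big],\qquad dZ=Z[(r+\kappa\gamma)ds+\sigma\gamma\,dB],\quad Z_t=1.\tag{6}$$

**Lemma 3.**

*(i) $v$ is bounded, continuous and nondecreasing in $x$. It is jointly continuous in any compact parameter on which $\rho,g$ depend jointly continuously with uniform bounds.*

*(ii) $v$ is locally Lipschitz in $x>0$, and $xv_x\le C(1+x)(1+\int_t^TL)$, with $C$ independent of $g$.*

*(iii) If $M>p$ and $t<T$, then $\liminf_{x,d\downarrow0}\,[v(t,x+d)-v(t,x)]/d\ge\rho(t)$.*

*Proof.* (i) Boundedness and monotonicity are clear. Take a control admissible from $x+d$. Starting from $x$, use the same $\gamma$, pay nothing until the two states meet, and then copy $a$. This is admissible. The gap between the states lies in $[0,dZ]$, and taking expectations in its equation shows that the expected lost dividends are at most $Cd$.

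The function $g$ has a concave modulus of continuity $\omega$ in $x$, so
$$0\le v(t,x+d)-v(t,x)\le Cd+C\omega(Cd).$$

For continuity in $t$ and in parameters, shift time to start at $0$ and extend controls by $a=p$. Then (5) is the supremum of
$$E\int_0^{T-t}[\rho(t+s)a_s+g(t+s,X_s)]\,ds$$
over a family of controls independent of $t$. These functionals are equicontinuous, since $E\sup X\le C(1+x)$.

(ii) Let $k>1$ and let $X$ be admissible from $kx$. Then $X/k$ is admissible from $x$, with the same $\gamma$ and dividend rate $p+(a-p)/k\in[0,M]$. The running reward falls by at most $C(k-1)+L(s)(1+X_s)\log k$. Take expectations and let $k\downarrow1$.

(iii) Take a control admissible from $x$. Starting from $x+d$, use the same $\gamma$, pay $M$ until the states meet, and then copy $a$. Until they meet, the gap is $Z[d-\int Z^{-1}(M-a)]$.

Fix $\eta\in(0,1)$ and $\delta<T-t$. The event $\{|Z-1|\le\eta\text{ on }[t,t+\delta]\}$ has probability at least $1-C\delta/\eta^2$. On this event, (6) and $X_{t+\delta}\ge0$ give
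$$\int_t^{t+\delta}Z^{-1}(M-a)\,ds\ge(M-p)\delta/2-x\ge d$$
for small $x,d$. So the states meet by time $t+\delta$, and the extra dividends are at least $(1-\eta)d$. The lower limit in (iii) is therefore at least $\rho(t+\delta)(1-\eta)(1-C\delta/\eta^2)$. Let $\delta\downarrow0$ and then $\eta\downarrow0$. ∎

Extend $\lambda$ continuously to $\mathbb R$ by constants. For $\theta,t\in I$ and a function $h$ on $I\times[0,\infty)$, put
$$\rho_\theta(t)=e^{-\int_0^{t-\theta}(c+\lambda)},\qquad f(t,x)=\int_0^xh(t,x-y)\,G(dy),\qquad g_\theta=\rho_\theta(t)\lambda(t-\theta)f.$$
Let $v^\theta$ be the value (5) for these data. The parameter $\theta$ is the time of the last claim. The function $\bar V(t)=\frac Mc(1-e^{-c(T-t)})$ satisfies
$$\rho_\theta(t)\bar V(t)=\int_t^T\rho_\theta(s)[M+\lambda(s-\theta)\bar V(s)]\,ds.\tag{7}$$

**Lemma 4.** *There is a continuous $h$, with $0\le h\le\bar V$, such that the $g_\theta$ satisfy the hypotheses above uniformly in $\theta$ and $h(\theta,x)=v^\theta(\theta,x)$. For $t<T$ and $x\geq 0$,*
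$$v^\theta(t,x)<\lim_{y\to\infty}v^\theta(t,y).\tag{8}$$

*Proof.* Let $\mathcal K$ be the set of continuous $h$, locally Lipschitz in $x>0$, with
$$0\le h\le\bar V,\qquad0\le xh_x\le\Lambda e^{\Lambda(T-t)}(1+x).$$
It is complete in the supremum norm.

For $h\in\mathcal K$, let $h(t,dy)$ be the measure with distribution function $h(t,\cdot)$, including its atom at $0$. Then $f_x=\int_{[0,x)}G'(x-y)\,h(t,dy)$. Writing $x=(x-y)+y$ and using (A), we get
$$0\le xf_x\le(C+\Lambda e^{\Lambda(T-t)})(1+x).$$

Put $\mathcal Th(\theta,x)=v^\theta(\theta,x)$. Lemma 3 gives $x(\mathcal Th)_x\le C'e^{\Lambda(T-\theta)}(1+x)$ with $C'$ independent of $\Lambda$, and (7) gives $\mathcal Th\le\bar V$. So $\mathcal T$ preserves $\mathcal K$ when $\Lambda\ge C'$. It is a contraction with constant $k_0=1-e^{-(T+1)\sup\lambda}<1$. Let $h$ be its fixed point.

Using $(\gamma,a)=(0,M)$ for large $x$ shows that
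$$v^\theta(t,\infty)=\int_t^T\rho_\theta(s)[M+\lambda(s-\theta)h(s,\infty)]\,ds.$$
By (7) and the contraction estimate, $h(t,\infty)=\bar V(t)$. Hence $v^\theta(t,\infty)=\rho_\theta(t)\bar V(t)$.

Suppose that $v^\theta(t,x)=\rho_\theta(t)\bar V(t)$ for some $t<T$. Let $\bar x'=p+\mu\bar x$ with $\bar x(t)=x$. Every admissible state has $EX_s\le\bar x(s)$, so $P(X_s\le\bar x(s)+\delta)\ge\delta/(\bar x(T)+\delta)$. Comparing (5) with (7) gives
$$\int_t^T\rho_\theta(s)\lambda(s-\theta)\big[\bar V(s)-f(s,\bar x(s)+\delta)\big]ds=0\qquad\text{for all }\delta>0.$$
By continuity, $f(t,x)=\bar V(t)>0$.

Fix $y_0>0$ with $G(y_0)<1$. The last equality forces $x>y_0$ and $h(t,x-y_0)=\bar V(t)$. Repeating the argument with $\theta=t$ gives $x>ny_0$ for every $n$, which is impossible. ∎

Our candidate for the value function is
$$U(s,x,w)=v^{s-w}(s,x)/\rho_{s-w}(s).\tag{9}$$
Note that $U(s,x,0)=h(s,x)$.

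## 3. Semiconcavity and a positive slope

In Sections 3–5, $\kappa>0$. Write $v=v^\theta$, $\rho=\rho_\theta$, $g=g_\theta$ and $O=(-1,T)\times(0,\infty)$. All local constants below can be chosen locally uniformly in $\theta$. Set
$$F(x,q,z)=\max_{0\le\gamma\le1}\{\tfrac12\sigma^2\gamma^2x^2z+\kappa\gamma xq\},$$
$$H(t,x,q)=(p+rx)q+M(\rho(t)-q)^++g(t,x).$$

### Smooth approximations

Let $\chi$ be smooth and nondecreasing, with $\chi(x)=x$ near $0$ and $\chi=1$ on $[1,\infty)$. For $\varepsilon<\frac12$, restrict (5) to controls of the form
$$\gamma\in[\varepsilon,1],\qquad a=p+\chi(X/\varepsilon)(\alpha-p),\quad\alpha\in[0,M].$$
Also replace $\rho,g$ by mollifications $\rho_\varepsilon,g_\varepsilon$ in $(t,\log x)$.

In the variable $\log x$, (T1) applies. So the value $v^\varepsilon$ is $C^{1,2}$, and for $x>\varepsilon$,
$$v^\varepsilon_t+\max_{\varepsilon\le\gamma\le1}\{\tfrac12\sigma^2\gamma^2x^2v^\varepsilon_{xx}+\kappa\gamma xv^\varepsilon_x\}+H_\varepsilon(t,x,v_x^\varepsilon)=0,\tag{10}$$
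where $H_\varepsilon$ is $H$ with the mollified data. The $v^\varepsilon$ are uniformly bounded. They are nondecreasing in $x$, because the set of allowed dividend rates grows with $x$.

We claim that $v^\varepsilon\to v$ locally uniformly in $O$. The restricted controls are admissible, so $\limsup v^\varepsilon\le v$.

Conversely, let $(\gamma,a)$ be admissible from $x>0$, with state $X$. By (6), the state under $(\gamma,(1-\delta)a)$ is at least $\max\{X,\delta xZ\}$. Hence under $(\gamma\vee\varepsilon,(1-\delta)a)$ the probability of reaching $\varepsilon$ tends to zero. Use this control until $\varepsilon$ is reached, and pay $p$ afterwards. This gives $\liminf v^\varepsilon\ge v-C\delta$.

After the time shift used in Lemma 3, both arguments apply along any sequence $(t_\varepsilon,x_\varepsilon)\to(t,x)$. This proves the claim. By stability, $v$ is a viscosity solution in $O$ of
$$v_t+F(x,v_x,v_{xx})+H(t,x,v_x)=0.\tag{11}$$

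**Lemma 5.** *Locally in $O$, the distribution $v_{xx}$ is bounded above and $v$ is Lipschitz in $(t,x)$. Moreover,*
$$v_t+H(t,x,v_x)\le0\quad\text{a.e.}\tag{12}$$

*Proof.* Work in a relatively compact rectangle, with $\varepsilon$ small. Put $A=\sigma^2x^2/2$, $q=v^\varepsilon_x\ge0$ and $z=v^\varepsilon_{xx}$. Since $M\ge p$, we have $H_\varepsilon(t,x,q)\ge0$. Taking $\gamma=1$ or $\gamma=\varepsilon$ in (10) gives
$$-v_t^\varepsilon\ge(1-\varepsilon^2)Az^++\varepsilon^2Az+H_\varepsilon.\tag{13}$$
Integrate against a cutoff function, and integrate the terms $v^\varepsilon_t$ and $\varepsilon^2Az$ by parts. This bounds $z^+$ in $L^1_{\rm loc}$, uniformly in $\varepsilon$.

On the open set $\{z>0\}$ the maximizer in (10) is $\gamma=1$. There $v_t^\varepsilon+Av^\varepsilon_{xx}$ is locally Lipschitz in $x$, so $q\in W^{1,2}_{2,\rm loc}$ by difference quotients. Differentiating twice gives, weakly on that set,
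$$z_t+(Az_x+\psi)_x+\mu z=0,$$
where
$$\psi=(A'+p+\mu x-M\mathbf 1_{\{q<\rho_\varepsilon\}})z+\partial_xg_\varepsilon,\qquad|\psi|\le C(1+z).$$

Choose a smooth convex $\Theta$ with $\Theta=1$ on $(-\infty,1]$ and $\Theta'=1$ on $[2,\infty)$. Then $\zeta=\Theta(z)$ satisfies
$$\zeta_t+(A\zeta_x+\Theta'\psi)_x=\Theta''(Az_x^2+\psi z_x)-\mu z\Theta'\ge-\frac{\Theta''\psi^2}{4A}-\mu z\Theta'\ge-C\zeta.$$
The resulting inequality is trivial on $\{z<1\}$, so it holds in the whole rectangle. Also $|\Theta'\psi|\le C\zeta$. By (T2) and the $L^1$ bound, $z\le C$ locally, uniformly in $\varepsilon$.

Bounded, uniformly semiconcave functions are locally uniformly Lipschitz, and their gradients converge a.e. when the functions converge. So $q$ is locally bounded and $q\to v_x$ a.e. Now (10) gives $-v_t^\varepsilon\le C$. Passing to the limit in this bound and in (13) yields $0\le H(t,x,v_x)\le-v_t\le C$ in distributions. ∎

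**Lemma 6.** *Locally in $O$, $v_x$ is bounded below by a positive constant.*

*Proof.* Fix $(t_0,x_0)\in O$. By (8) there are $R>x_0$ and small $\eta,\delta\in(0,1)$ such that $v(t,R)-v(t,x)\ge2\eta$ whenever $|t-t_0|,|x-x_0|\le2\delta$. For $|t_1-t_0|,|x_1-x_0|\le\delta$, put
$$\zeta(t,x,y)=y-x-R\delta^{-2}\big[(x-x_1)^2+t-t_1\big],$$
$$\Omega=\{t\ge t_1,\ x>0,\ y\le R,\ \zeta\ge0\}.$$
On $\Omega$ we have $|x-x_1|\le\delta$, $t-t_1\le\delta$ and $y\ge x$. In particular, $\Omega$ is compact. Define
$$\Delta=v^\varepsilon(t,y)-v^\varepsilon(t,x),\qquad\Psi=\eta e^{-NR}(e^{N\zeta}-1).$$
For small $\varepsilon$, we have $\Delta\ge\Psi$ where $\zeta=0$ or $y=R$.

Suppose $\Delta-\Psi$ has a negative minimum on $\Omega$, attained at $(t,x,y)$. Let $(\gamma,a)$ be a maximizing control in (10) at $(t,x)$. Choose $\gamma'\in\{\varepsilon,1\}$ with
$$|\gamma'y+\gamma x\zeta_x|\ge y/4.$$
This is possible because the two candidates differ by at least $y/2$.

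Let $b$ be the drift of $(\gamma,a)$ at $x$, and $b'$ the drift of $(\gamma',a)$ at $y$. With coefficients frozen at the minimum point, set
$$\mathcal L=\partial_t+\tfrac12\sigma^2(\gamma x\partial_x+\gamma'y\partial_y)^2+b\partial_x+b'\partial_y.$$
Minimality gives $\mathcal L(\Delta-\Psi)\ge0$, also when $t=t_1$. Equation (10) gives $\mathcal L\Delta\le g_\varepsilon(t,x)-g_\varepsilon(t,y)\le0$. But
$$\mathcal L\Psi\ge\eta e^{N(\zeta-R)}\big(\sigma^2y^2N^2/32-CN\big)>0$$
for a large $N$ independent of $\varepsilon,t_1,x_1$. This is a contradiction.

Thus $\Delta\ge\Psi$ on $\Omega$. Letting $\varepsilon\to0$ gives $v(t_1,x_1+d)-v(t_1,x_1)\ge\eta Ne^{-NR}d$ for small $d>0$. ∎

## 4. Classical regularity

**Proposition 7.** *We have $v^\theta\in C^{1,2}(O)$, with derivatives jointly continuous in $(\theta,t,x)$. Locally uniformly, $v^\theta_{xx}$ is Hölder in $x$ with every exponent below $1$.*

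*Proof.* **Step 1: a local Legendre transform.** Fix a rectangle $(t_-,t_+)\times[x_-,x_+]$ that is relatively compact in $O$. By Lemmas 5 and 6, we have $v_{xx}\le K-1$ and $0<q_0\le v_x\le q_1$ there. Put $\varphi=v-Kx^2/2$ and
$$u(t,y)=\max_{x_-\le x\le x_+}[\varphi(t,x)-xy],\qquad\text{so that}\qquad\varphi(t,x)=\min_{y\in\mathbb R}[u(t,y)+xy].\tag{14}$$

Since $\varphi_{xx}\le-1$, the maximizer $\hat x(t,y)=-u_y$ is unique and continuous, and it is nonincreasing and $1$-Lipschitz in $y$. Hence $j:=u_{yy}\in[0,1]$. Also, $u$ is Lipschitz in $t$.

Let $\hat O=\{x_-<\hat x<x_+\}$. This set is open, and each time section is an interval that $\hat x$ maps onto $(x_-,x_+)$. On $\hat O$, the number $q:=y+K\hat x$ is a supergradient of $v(t,\cdot)$ at $\hat x$, so $q\in[q_0,q_1]$.

Define $\Phi(x,q,j)=F(x,q,K-1/j)$ for $0<j\le1$, and $\Phi(x,q,0)=0$. The maximizer in $F$ is unique and equals
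$$\hat\gamma=\frac{\kappa qj}{\max\{\kappa qj,\ \sigma^2x(1-Kj)\}}.$$
Because $\kappa q_0>0$, it is bounded above and below by positive multiples of $j$. We have
$$F_z=\tfrac12\sigma^2\hat\gamma^2x^2,\qquad F_q=\kappa\hat\gamma x,\qquad F_x=\sigma^2\hat\gamma^2xz+\kappa\hat\gamma q.$$
For small $j$, $\Phi=\kappa^2q^2j/(2\sigma^2(1-Kj))$. It follows that $\Phi$ is $C^1$ on $[x_-,x_+]\times[q_0,q_1]\times[0,1]$, with
$$C^{-1}\le\Phi_j\le C,\qquad|\Phi_x|+|\Phi_q|\le Cj.\tag{15}$$

**Step 2: the dual equation.** We show that
$$u_t+\Phi(\hat x,q,j)+H(t,\hat x,q)=0\quad\text{a.e. in }\hat O.\tag{16}$$
By (T3), at almost every $(\bar t,\bar y)$ there is an expansion
$$u(t,y)=\bar u+b\,\Delta t-\bar x\,\Delta y+\tfrac12j\,\Delta y^2+o(|\Delta t|+\Delta y^2).$$
Here $\bar x=\hat x(\bar t,\bar y)$, and $\Delta$ denotes increments from the barred point.

For $j'>j$, take $\Delta y=-\Delta x/j'$ in (14). This gives
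$$\varphi(t,x)\le\bar u+b\,\Delta t+x\bar y-\frac{\Delta x^2}{2j'}+o(|\Delta t|+\Delta x^2).\tag{17}$$
The subsolution property in (11) yields $b+F(\bar x,q,K-1/j')+H\ge0$. Letting $j'\downarrow j$ proves "$\ge$" in (16).

Suppose $j>0$. By the expansion and convexity in $y$, the minimum in (14) is attained at $|\Delta y|\le(4/j)(|\Delta t|+\Delta x^2)^{1/2}$ for small increments. So (17) holds with equality when $j'=j$. The supersolution property gives "$\le$".

Suppose $j=0$. By (17), $(b,q)$ is a supergradient of the Lipschitz function $v$ at $(\bar t,\bar x)$. It therefore belongs to the Clarke gradient, which is the convex hull of limits of gradients taken outside any given null set. Since $H$ is continuous and convex in $q$, (12) gives $b+H\le0$. This proves (16).

**Step 3: $j$ is continuous.** The functions $\hat x$ and $q$ are Lipschitz in $y$. By (15) and (16), the difference quotient $u^d=[u(t,y+d)-u(t,y)]/d$ satisfies
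$$u^d_t+A^du^d_{yy}+e^d=0,\qquad C^{-1}\le A^d\le C,\quad|e^d|\le C.$$
Thus $j^d=u_y^d\in[0,1]$ is a weak solution of $j^d_t+(A^dj^d_y+e^d)_y=0$.

The estimates in (T2) are uniform in $d$. So $j$ is locally Hölder and $j_y\in L^2_{\rm loc}$. By (16), $u_t$ is continuous as well.

**Step 4: $j>0$.** Suppose $j(\bar t,\bar y)=0$. Near this point $q_y=1-Kj>0$, so $\mathbf 1_{\{q<\rho(t)\}}$ is nonincreasing in $y$.

Differentiate (16) in $y$. By (15), $\hat x_y=-j$ and $|\partial_y[g(t,\hat x)]|\le Cj$, there is a bounded $\beta$ such that
$$u_{ty}+\Phi_jj_y+\beta j+p+r\hat x-M\mathbf 1_{\{q<\rho\}}=0.$$
Differentiating again,
$$j_t+(\Phi_jj_y+\beta j)_y-rj=M\,\partial_y\mathbf 1_{\{q<\rho\}}\le0.$$

By (T2), $j(\bar t,\cdot)$ vanishes near $\bar y$. Its zero set is therefore open and closed in the time section of $\hat O$. Hence $\hat x(\bar t,\cdot)$ is constant on that section. This is impossible, because its image is $(x_-,x_+)$.

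**Step 5: inversion.** The map $\hat x(t,\cdot)$ now has a $C^1$ inverse $\hat y(t,\cdot)$, jointly continuous in $(t,x)$. From (14),
$$v_t=u_t(t,\hat y),\qquad v_x=\hat y+Kx,\qquad v_{xx}=K-1/j(t,\hat y).$$
So $v\in C^{1,2}$.

The functions $u$ and $\hat x$ depend continuously on $\theta$, and the Hölder bound for $j$ is locally uniform in $\theta$. By Arzelà–Ascoli, $j$ is jointly continuous. The same then holds for the derivatives of $v$.

Finally, $F_z(x,v_x,v_{xx})$ is continuous and positive. The $x$-difference quotients of $v$ therefore satisfy locally uniformly parabolic equations, with equicontinuous leading coefficients and bounded right-hand sides. By (T3), $v_x\in W^{1,2}_{n,\rm loc}$ for all $n<\infty$. This gives the Hölder claim. ∎

By Lemmas 3, 4 and 6, Proposition 7 and equation (11), the function $U$ in (9) has all the properties listed in Theorem 1(a).

## 5. Proof of Theorem 1

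Let $U$ be *any* function with the properties in Theorem 1(a), extended by zero to $x<0$. Define $\gamma^*,a^*$ by (4) with $U$ in place of $V$. We show that $U=V$, and prove (b) and (c).

Conditionally on the claims, $B$ is a Brownian motion and $\theta=t-W_t$ is constant between claims. We apply Itô's formula and the next lemma on these intervals. The coefficient $\Sigma(t,x)=\sigma x\gamma^*(t,x,t-\theta)$ is continuous, positive and locally $\frac12$-Hölder in $x$ for $t<T$, $x>0$.

**Lemma 8.** *Let $b$ be Borel and locally bounded. Let $X^1,X^2$ be continuous Itô processes with $X^2>0$ and*
$$dX^i=\beta^i\,dt+\Sigma(t,X^i)\,dB\quad\text{on }\{X^i>0\}.$$
*Suppose that $\beta^1\le b(t,X^1)$ on $\{X^1>0\}$ and $\beta^2\ge b(t,X^2)$. If $X^1\le X^2$ initially, then $X^1\le X^2$ at all times.*

*Proof.* A crossing can only occur at a positive level. By localization, we may assume that the time interval is short, that $b$ is bounded with compact support, and that $\Sigma$ is uniformly continuous and as in (T4).

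We use Zvonkin's transformation [13]. By (T3), solve $\phi_t+\frac12\Sigma^2\phi_{xx}+b\phi_x=0$ with terminal value $x$. On a short interval, $\frac12\le\phi_x\le2$ and $\phi_x$ is $\frac12$-Hölder in $x$.

By the Itô–Krylov formula, $Y^1=\phi(t,X^1)$ has nonpositive drift and $Y^2=\phi(t,X^2)$ has nonnegative drift. They have the same $\frac12$-Hölder diffusion coefficient, so $Y^1-Y^2$ has no local time at zero. By Tanaka's formula, $(Y^1-Y^2)^+$ is a nonnegative supermartingale starting at zero. ∎

**The upper bound.** Let $\ell(t,x,w,\gamma,a)\ge0$ be the amount by which the braces in (2), evaluated for $U$, fall short of their maximum.

Take any strategy $\pi$, with state $X$ and stopping time $\tau$. The same strategy started at $x+\delta$ has state $X+\delta Z$, which is pathwise bounded away from zero on $[s,\tau)$. The claim measure has compensator $\lambda(W_{t-})\,dt\,G(dy)$. Itô's formula and (2) give
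$$\begin{aligned}U(s,x+\delta,w)=J(\pi)&+E\int_s^\tau e^{-c(t-s)}\ell(t,X_t+\delta Z_t,W_t,\gamma_t,a_t)\,dt\\&+E\big[e^{-c(\tau-s)}U(\tau,X_\tau+\delta Z_\tau,W_\tau)\big].\end{aligned}\tag{18}$$
To justify this, first stop at $T-1/n$ and at the exit from $(1/n,n)$. Then let $n\to\infty$, using that $U$ is bounded and continuous and that $a,\ell\ge0$.

Letting $\delta\downarrow0$ in (18) shows that $V\le U$.

**Approximate feedbacks.** Put
$$a^\varepsilon=\big(M\mathbf 1_{\{x>\varepsilon\}}+p\mathbf 1_{\{x\le\varepsilon\}}\big)\mathbf 1_{\{U_x<1\}}.$$
Let $X^\varepsilon$ solve (1) from $x+\varepsilon$ with feedback $(\gamma^*,a^\varepsilon)$.

Between claims, (T4) gives a unique local strong solution. It cannot explode, by linear growth. It cannot reach zero, because $\log X^\varepsilon$ has bounded volatility and drift bounded below. A claim lands exactly at zero with probability zero. The measurability statement in (T4), applied to $(\theta,t,\log X^\varepsilon)$, lets us concatenate the solutions at the claim times.

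We obtain a strategy $\pi^\varepsilon$ whose stopping time $\tau^\varepsilon$ is a claim time or $T$. For this strategy (18) holds with $\delta=0$, and its last term vanishes:
$$U(s,x+\varepsilon,w)-J(\pi^\varepsilon)=E\int_s^{\tau^\varepsilon}e^{-c(t-s)}(M-p)\big(1-U_x(t,X_t^\varepsilon,W_t)\big)^+\mathbf 1_{\{X_t^\varepsilon\le\varepsilon\}}\,dt.$$
By (3) and bounded convergence,
$$J(\pi^\varepsilon)\to U(s,x,w).\tag{19}$$

**The monotone limit.** As $\varepsilon\downarrow0$, the rate $a^\varepsilon$ increases. By Lemma 8, $X^\varepsilon$ and $\tau^\varepsilon$ decrease along $\varepsilon=1/n$, to limits $X^*$ and $\tau^*$. There are finitely many claims, so almost surely $\tau^\varepsilon=\tau^*$ for small $\varepsilon$. Thus $X^*\ge0$ before $\tau^*$, and $X^*_{\tau^*}<0$ if $\tau^*<T$.

The function $x\gamma^*$ is continuous in $x\ge0$ and bounded by $x$. By dominated convergence, the interest and investment integrals in (1) converge uniformly on $[s,\tau^*]$, almost surely along a subsequence. By (1), the cumulative dividends then converge pointwise.

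The cumulative dividends are adapted, nondecreasing and $M$-Lipschitz. So the convergence is uniform, and the limit is $\int_s^\cdot a\,dt$ for a predictable $a\in[0,M]$.

Hence $X^*$ is the state of the strategy $\pi^*=(\gamma^*(t,X^*_{t-},W_{t-}),a_t)$, and $J(\pi^\varepsilon)\to J(\pi^*)$. By (19), $J(\pi^*)=U(s,x,w)$. Therefore $U=V$ and $\pi^*$ is optimal. This proves (a).

**The limit solves the closed-loop equation.** On $\{X^*>0,\ U_x<1\}$, the rate paid by $\pi^\varepsilon$ equals $M$ for small $\varepsilon$. So $a\ge a^*$ a.e. on $\{X^*>0\}$.

At a rational time before $\tau^*$ at which $X^*>0$, start the local strong solution $\hat X$ for the feedback (4) from the value of $X^*$. Run it until the next claim or until it reaches zero. Lemma 8 gives $X^*\le\hat X\le X^\varepsilon$, so $X^*=\hat X$. Thus $a=a^*$ a.e. on $\{X^*>0\}$.

Between claims, $X^*\ge0$ and $d\langle X^*\rangle\le\sigma^2(X^*)^2dt$, so its local time at zero vanishes. Tanaka's formula gives $\int_s^\cdot\mathbf 1_{\{X^*=0\}}(p-a)\,dt=0$. Hence $a=p$ a.e. on $\{X^*=0\}$.

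By Lemma 8, any other closed-loop solution lies below every $X^\varepsilon$, and hence below $X^*$. This proves (b).

**Necessity.** If $\pi$ is optimal, Fatou's lemma in (18) gives $\ell(t,X_t,W_t,\gamma_t,a_t)=0$ a.e. on $\{t<\tau,\ X_t>0\}$. The maximizing $\gamma$ in (2) is unique because $\kappa V_x>0$. The maximizing $a$ is unique when $V_x\ne1$. This proves (c). ∎

## 6. Proof of Theorem 2

**Step 1: reduction to the claim-free problem.** Section 2 applies with $\kappa=0$. Since $M=p$, every control is admissible in (5).

Up to the first claim, any strategy agrees with a control predictable for $B$. Conditioning on that claim gives $\sup(V-U)^+\le k_0\sup(V-U)^+$, so $V\le U$. The same conditioning shows that, from $s=w=0$, $J(\pi)$ is at most the payoff of that control in (5) with $\theta=0$.

Conversely, after a time shift the payoffs in (5) are equicontinuous in the initial data. So $\eta$-optimal controls can be chosen on a countable Borel partition of the initial data. Concatenating them at the claim times gives $V\ge U-\eta(1+T)$. Hence $V=U$, and an optimal strategy from $(0,1,0)$ would give an optimal control for $v^0(0,1)$.

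From now on $\tau=T-t$ denotes the remaining time, and $g=g_0=e^{-2t}f$. We have $2\tau(1-\tau)\le h\le2\tau$. Since $G'$ is bounded, $g$ is $C\tau$-Lipschitz in $x$. By (6), $h$ is then $C\tau^2$-Lipschitz in $x$.

Replacing $a$ by $p$ in (5) gains at least $e^{-2T}E\int(p-a)\,dt$ in dividends. It loses at most $CT^2E\int(p-a)\,dt$ in the $g$ term. So for small $T$ we may take $a\equiv p$, and every optimal control must do so. Then $\xi=\log X$ satisfies
$$d\xi=(1-\gamma^2)\,dt+\sqrt2\,\gamma\,dB.\tag{20}$$
Its generator is $\partial_\xi+\gamma^2\mathcal E$, where $\mathcal E=\partial_\xi^2-\partial_\xi=x^2\partial_x^2$. Dropping the deterministic dividend term, write $v(\tau,\xi)=\sup_\gamma E\int g\,dt$.

**Step 2: the curvature of $g$.** On $x>0$,
$$f_{xx}=h(t,0)G''+G''*(h_x\mathbf 1_{(0,\infty)}).$$
Here $G''$ is a finite measure on $\mathbb R$, so the second term is a function of size $O(\tau^2)$. On $(0,\infty)$,
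$$G''=\tfrac29\big(-\mathbf 1_{(0,1)}-2\delta_1+\mathbf 1_{(1,3)}-2\delta_3\big).$$
Put $n=4/9$. For sufficiently small $T<1/9$, in the variable $\xi$,
$$\mathcal Eg\le n\tau\big(-\tfrac12e^{2\xi}\mathbf 1_{\{\xi<0\}}-\tfrac74\delta_0+\tfrac32e^{2\xi}\mathbf 1_{\{\xi>0\}}\big),\tag{21}$$
$$\mathcal Eg\ge\tfrac12n\tau\ \text{ on }\{0<\xi<1\},\qquad\mathcal Eg\ge-\tau\nu,\tag{22}$$
where $\nu=C(\delta_0+\delta_{\log3}+e^{2\xi}\mathbf 1_{\{\xi\notin(0,1)\}})$.

**Step 3: the curvature of $v$.** Restrict the controls to $\gamma^2\in[\varepsilon,1]$. Replace $g$ by $g_\varepsilon$, defined as $\tau$ times a mollification of $g/\tau$, with $g/\tau$ extended by reflection in time.

The values $v^\varepsilon$ converge locally uniformly to $v$. By (T1), they are $C_b^{1,2}$ and satisfy
$$v^\varepsilon_\tau=v^\varepsilon_\xi+m^\varepsilon+g_\varepsilon,\qquad m^\varepsilon=\max\{z^\varepsilon,\varepsilon z^\varepsilon\},\quad z^\varepsilon=\mathcal Ev^\varepsilon.$$
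The function $z^\varepsilon$ vanishes at $\tau=0$. It is smooth where it is nonzero, with
$$z^\varepsilon_\tau=z^\varepsilon_{\xi\xi}+\mathcal Eg_\varepsilon\ \text{ on }\{z^\varepsilon>0\},\qquad z^\varepsilon_\tau=z^\varepsilon_\xi+\varepsilon\mathcal Ez^\varepsilon+\mathcal Eg_\varepsilon\ \text{ on }\{z^\varepsilon<0\}.$$

For an upper barrier, take
$$\bar z=\tfrac3{10}n\tau\,(e^{2\xi}-e^{-3\xi})^+.$$
For $\tau\le1/9$, direct computation gives
$$\bar z_\tau-\bar z_{\xi\xi}\ge\tfrac32n\tau\big(e^{2\xi}\mathbf 1_{\{\xi>0\}}-\delta_0\big).$$
Let $\bar z_\varepsilon,\nu_\varepsilon$ be the mollifications of $\bar z,\nu$ in $\xi$. By (21) and the maximum principle on $\{z^\varepsilon>\bar z_\varepsilon\}\subset\{z^\varepsilon>0\}$, we get $z^\varepsilon\le\bar z_\varepsilon$.

For a lower barrier, let $Y^\varepsilon\ge0$ solve $Y_\tau=Y_\xi+\varepsilon\mathcal EY+\nu_\varepsilon$ with zero initial value:
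$$Y^\varepsilon(\tau,\xi)=\int_0^\tau E\,\nu_\varepsilon\big(\xi+(1-\varepsilon)s+\sqrt{2\varepsilon}B_s\big)\,ds.$$
By (22) and the maximum principle on $\{z^\varepsilon<-Y^\varepsilon\}$, we get $z^\varepsilon\ge-Y^\varepsilon$. The $Y^\varepsilon$ are bounded in $L^1_{\rm loc}$. Since $\nu$ vanishes on $(0,1)$, they tend to zero locally uniformly on $\mathcal R=(0,T)\times(0,\frac12)$.

We thus have
$$-\varepsilon Y^\varepsilon\le m^\varepsilon\le\bar z_\varepsilon,\qquad0\le m^\varepsilon-z^\varepsilon\le Y^\varepsilon.$$
So the distributions $z=\mathcal Ev$ and $m=v_\tau-v_\xi-g$ satisfy
$$0\le m\le\bar z,\qquad z\le m,\qquad z=m\text{ on }\mathcal R,\qquad z_\tau-z_\xi=\mathcal Em+\mathcal Eg.\tag{23}$$

On $\mathcal R$ we have $m_\tau=m_{\xi\xi}+\mathcal Eg$, with a bounded positive source. So $m$ is continuous and strictly positive there.

On $\{\xi<0\}$ we have $m=0$, $z\le0$ and $z_\tau-z_\xi\le-\frac12n\tau e^{2\xi}$. Integrating along characteristics shows that $z$ is locally bounded above by negative constants there.

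**Step 4: $V_{xx}$ is not continuous.** Suppose that $z$ were continuous. Test the last identity in (23) against $\eta(\tau)(1-|\xi|/\delta)^+$, where $\eta\ge0$ is a nonzero test function. This is legitimate because $m$ is continuous for $\xi<\frac12$. Let $\delta\downarrow0$.

The left side tends to $0$. Since $m=0$ for $\xi\le0$, the term $\mathcal Em$ contributes at most
$$\int\eta\,\frac{\bar z(\tau,\delta)}{\delta}\,d\tau\longrightarrow\tfrac32n\int\tau\eta\,d\tau.$$
By (21), the term $\mathcal Eg$ contributes at most $-\frac74n\int\tau\eta\,d\tau+o(1)$. The sum is negative in the limit, a contradiction.

**Step 5: there is no optimal control.** By Step 3, there are bounded continuous functions $\chi_\pm\ge0$ with $m\ge\chi_+$ and $m-z\ge\chi_-$, such that $\chi_+>0$ on $\mathcal R$ and $\chi_->0$ on $(0,T)\times(-\infty,0)$. For each constant $\gamma\in[0,1]$, in distributions,
$$-v_\tau+v_\xi+\gamma^2\mathcal Ev+g=-(1-\gamma^2)m-\gamma^2(m-z)\le-(1-\gamma^2)\chi_+-\gamma^2\chi_-.$$
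The coefficients are constant, so these inequalities survive mollification. Apply Itô's formula to the mollified $v$ and pass to the limit. Every control with $\xi_0=0$ then satisfies
$$E\int_0^Tg\,dt\le v(T,0)-E\int_0^T\big[(1-\gamma_t^2)\chi_++\gamma_t^2\chi_-\big](T-t,\xi_t)\,dt.$$

An optimal control must therefore have $\gamma=0$ on $\{\xi<0\}$ and $\gamma=1$ on $\{0<\xi<\frac12\}$. By (20) and Itô's formula, $(\xi^-)^3$ is then nonincreasing, so $\xi\ge0$. The occupation formula gives $\gamma=0$ a.e. on $\{\xi=0\}$. Hence, up to the strictly positive stopping time $S=T\wedge\inf\{t:\xi_t=\frac12\}$,
$$d\xi=\mathbf 1_{\{\xi=0\}}\,dt+\sqrt2\,\mathbf 1_{\{\xi>0\}}\,dB,\qquad\xi_0=0,\tag{24}$$
and $\xi$ is adapted to $B$.

After $S$, continue with $d\xi=\sqrt2\,dB$ until $\xi=0$. Then restart the whole construction with the shifted Brownian motion. The cycle lengths are i.i.d. and positive, so this produces a $B$-adapted solution of (24) on $[0,\infty)$. That contradicts (T5). ∎
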